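\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\C}{\mathbb C}
\numberwithin{equation}{section}

\begin{document}

\title[Tangent bundles of quiver moduli spaces]
{Stability of the tangent bundle of\\
quiver moduli spaces of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $Q$ be a quiver without oriented cycles, $d$ an indivisible dimension
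vector and $\theta$ a weight for which every semi-stable complex
representation of dimension $d$ is stable.
The moduli space $M_\theta(Q,d)$ of these representations is a smooth
projective variety [K].
If $Q$ has two vertices and $m$ arrows, we get the Kronecker moduli space
$N(m;a,b)$ of Drezet [D1], where $a$ and $b$ are coprime.
When its dimension $mab-a^2-b^2+1$ is positive, it is a Fano manifold of
Picard number one (cf.\ [F-R-S]).

It was conjectured for a long time that the tangent bundle of a Fano manifold
of Picard number one is stable.
For Grassmannians this is due to Ramanan [R].
Peternell and Wi\'sniewski [P-W] studied the conjecture by means of twisted
differential forms, and Hwang [H1] proved stability in dimension five and
semi-stability in dimension six.
Kanemitsu [Ka] found counterexamples, so the question has to be settled for
each natural class of Fano manifolds.
For moduli spaces of vector bundles on a curve, it was answered by Hwang [H2]
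in rank two, and by Iyer [I] and Wang and Wen in higher rank (see [C-R, 1.3]).
For quiver moduli spaces, I know of no answer beyond Grassmannians and small
dimensions.
In this paper, we shall prove that {\it the tangent bundle of every
$M_\theta(Q,d)$ of Picard number one is stable}.
The existence of a K\"ahler-Einstein metric would be a stronger statement,
and we do not prove it.

In section 2, we write $N(m;a,b)$ as a quotient of a Grassmannian.
A subsheaf of the cotangent bundle gives a twisted form on the Grassmannian,
and hence a Young diagram whose size is restricted as in Snow [Sn].
We select this diagram in the manner of generic initial ideals [G].
In section 3, we show that the tangent space to an orbit is in general
position with respect to a general flag.
The dimension count there is modelled on that of Schofield [S2].
In section 4, we obtain two numerical criteria for stability.
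The first one combines sections 2 and 3, and the second one uses the action of
$SL(m)$.
In section 5, we check that one of the criteria always applies, and reduce an
arbitrary quiver to the Kronecker quiver.
As an application, we treat the moduli spaces of stable sheaves on
$\mathbb P^2$ of Picard number one.

\section{Twisted forms on the Grassmannian}

\subsection{}Notation

Let $B$ be a vector space of dimension $b$ and $W=B\otimes\C^m$.
We regard $\End(B)$ as a subalgebra of $\End(W)$.
For $0<a<mb$, we set
\[
 \sigma=mb,\qquad c=\sigma-a,\qquad \gamma=a^2+b^2-1,\qquad
 n=ac-b^2+1=a\sigma-\gamma .
\]
Until the end of section 4, we assume that $n\geq2$.
This implies that $m\geq3$.

A point $A$ of the Grassmannian $Gr(a,W)$ is semi-stable for $SL(B)$ if and
only if
\begin{equation}\label{eq:ss}
 \dim\bigl(A\cap(B_1\otimes\C^m)\bigr)\leq \frac ab\dim B_1
\end{equation}
for all subspaces $0\ne B_1\ne B$.
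It is stable if and only if all these inequalities are strict.
The quotient is $N(m;a,b)$ ([D1], [K]).
By transposing the arrows, and by the isomorphism
$Gr(a,W)\cong Gr(c,W^\vee)$, we get
\begin{equation}\label{eq:refl}
 N(m;a,b)\cong N(m;b,a),\qquad N(m;a,b)\cong N(m;c,b).
\end{equation}

Let $a=a_1+a_2$ and $b=b_1+b_2$.
The points $A$ which meet some $B_1\otimes\C^m$ with $\dim B_1=b_1$ in
dimension $a_1$ form a union of Schubert strata indexed by $Gr(b_1,B)$.
Hence the codimension of this set is at least
\begin{equation}\label{eq:codim}
 a_1(mb_2-a_2)-b_1b_2 .
\end{equation}
In the next lemma, $a$ and $b$ need not be coprime.

\begin{lem}\label{lem:ss}
If $a(mb-a)>b^2$, then a general point of $Gr(a,W)$ is stable, and the points
which are not semi-stable form a subset of codimension at least $2$.
\end{lem}

\begin{proof}
We set $x=b_1/b$ and $y=b_2/b$, where $0<b_1<b$.
If $a_1=xa+z$ with $z\geq0$, then \eqref{eq:codim} is equal to
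$(xa+z)(yc+z)-xyb^2>0$.
This proves the first claim.
A divisor consisting of non-semi-stable points would be defined by an
invariant section of an ample line bundle which has no zero on the semi-stable
locus.
Then the quotient would be both affine and projective.
This is impossible, since its dimension is $ac-b^2+1>0$.
\end{proof}

\subsection{}
Assume that $a$ and $b$ are coprime, and set $X=N(m;a,b)$.
The quotient map $\pi:Gr(a,W)^s\to X$ is a principal $PGL(B)$-bundle.
By Lemma \ref{lem:ss}, $\pi^*$ embeds $\Pic(X)$ in
$\Pic(Gr(a,W))=\mathbb Z$, and $\pi^*K_X=\mathcal O(-\sigma)$.
The centre of $SL(B)$ acts trivially on $\mathcal O(\kappa)$ only if $b$
divides $a\kappa$.
Hence the image of $\pi^*$ is contained in $b\mathbb Z$.
The cotangent space of $X$ at $\pi(A)$ is
\[
 \Omega_A=\{Z\in\Hom(W/A,A)\mid \tr(gZ)=0\text{ for all }g\in\End(B)\}.
\]

\begin{defn}
Let $\Phi\subset\Omega_X$ be a saturated subsheaf of rank $q$, $0<q<n$, and
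let $\pi^*\det\Phi=\mathcal O(-\kappa)$.
We call $\Phi$ {\it destabilizing} if $q\sigma\geq\kappa n$.
\end{defn}

Thus $T_X$ is stable if and only if there is no destabilizing subsheaf.
A destabilizing subsheaf $\Phi$ defines a non-zero section
\[
 \omega\in H^0(Gr(a,W),\Omega^q(\kappa)),
\]
since the complement of the stable locus has codimension at least $2$.
For a general $A$, the value $\omega_A$ is the Pl\"ucker vector of the fibre
$\Phi_A\subset\Omega_A$.

We identify a partition $\lambda$ with its diagram
$\{(i,l)\mid l\leq\lambda_i\}$, and denote its conjugate by $\lambda'$.
The Cauchy formula
\begin{equation}\label{eq:cauchy}
 \textstyle\bigwedge^q(A\otimes(W/A)^\vee)=
 \bigoplus_{|\lambda|=q}S_\lambda A\otimes S_{\lambda'}(W/A)^\vee
\end{equation}
decomposes $\Omega^q$ into irreducible homogeneous bundles.
By the Borel-Weil theorem, the $\lambda$-summand of $\Omega^q(\kappa)$ has a
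non-zero section only if the weight
$(\kappa-\lambda_a,\dots,\kappa-\lambda_1,\lambda'_1,\dots,\lambda'_c)$
is dominant, that is,
\begin{equation}\label{eq:hook}
 \lambda_1+\lambda_1'\leq\kappa
\end{equation}
(cf.\ [Sn]).
In particular $\kappa>0$.
Since $q<n$, we get
\begin{equation}\label{eq:j}
 \kappa=jb,\qquad 1\leq j\leq m-1 .
\end{equation}

For $0<u<\min(a,c)$, let $L_u$ be the union of the first $u$ rows and the
first $u$ columns of the $a\times c$ rectangle.
Then $\#L_u=u\sigma-u^2$.

\begin{lem}\label{lem:gin}
Let $A$ be a general point of $Gr(a,W)$.
Let $E\subset A$ and $F\supset A$ be general subspaces of dimension $a-u$ and
$a+u$.
Then there is a partition $\lambda$ of $q$ which satisfies \eqref{eq:hook} and
\[
 q=\#(\lambda\cap L_u)+\dim\bigl(\Phi_A\cap\Hom(W/F,E)\bigr).
\]
\end{lem}

\begin{proof}
Let $v_1,\dots,v_a$ and $w_1,\dots,w_c$ be general bases of $A$ and
$(W/A)^\vee$.
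We may assume that $\Hom(W/F,E)$ is spanned by the vectors $v_i\otimes w_l$
with $(i,l)\notin L_u$.
We choose real numbers $\alpha_1>\dots>\alpha_a$ and
$\beta_1>\dots>\beta_c$ which are linearly independent over $\mathbb Q$,
close to $1$ for the indices $\leq u$, and close to $0$ for the other indices.
We give $v_i\otimes w_l$ the weight $\alpha_i+\beta_l$.
Then every cell in $L_u$ is heavier than every cell outside $L_u$.

The highest weight vector of the $\lambda$-summand of \eqref{eq:cauchy} is
$e_\lambda=\bigwedge_{(i,l)\in\lambda}v_i\otimes w_l$.
Among the summands in which $\omega_A$ has a non-zero component, we take the
one for which $e_\lambda$ is heaviest.
This $\lambda$ satisfies \eqref{eq:hook}.
Since the summand is irreducible and the bases are general, the coefficient of
$e_\lambda$ in $\omega_A$ is not zero.
All the other non-zero Pl\"ucker coordinates of $\omega_A$ have smaller
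weight.

We regard the cells as coordinate functions on $\Phi_A$.
Then $\lambda$ is the heaviest basis of $\Phi_A^\vee$ which consists of cells.
If a cell of $L_u$ were independent of $\lambda\cap L_u$, we could exchange it
for a cell of $\lambda\setminus L_u$ and get a heavier basis.
Hence the cells of $L_u$ span a space of dimension $\#(\lambda\cap L_u)$.
Their common kernel is $\Phi_A\cap\Hom(W/F,E)$, and the lemma follows.
\end{proof}

\section{General position of flags}

\subsection{}
In this section, $r$ and $s$ are positive integers such that
\begin{equation}\label{eq:hyp}
 t:=mb-r-s\geq2,\qquad \delta:=rs-b^2\geq-2 .
\end{equation}
Then $r(mb-r)-b^2=rt+\delta\geq0$.
This number is not zero, because $m^2-4$ is not a square.
The same holds for $s$.
Hence Lemma \ref{lem:ss} applies to both factors of
\[
 P=Gr(r,W)\times Gr(mb-s,W)\cong Gr(r,W)\times Gr(s,W^\vee).
\]
For $(E,F)\in P$, let $\mu:\End(B)\to\Hom(E,W/F)$ be the natural map.
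We denote its kernel by $H=H(E,F)$.
The dual of its cokernel is
\[
 K=K(E,F)=\{Z\in\Hom(W/F,E)\mid\tr(gZ)=0\text{ for all }g\in\End(B)\},
\]
which we regard as a subspace of $\End(W)$.
We have $\dim K=\dim H+\delta$.

\begin{lem}\label{lem:der}
Let $(E,F)$ be a general point of an irreducible subvariety $Y\subset P$.
Assume that $(\eta_1,\eta_2)\in\End(W)^{\oplus2}$ induces a tangent vector to
$Y$ at $(E,F)$.
Then $\tr(Zg\eta_1)=\tr(gZ\eta_2)$ for all $g\in H$ and $Z\in K$.
\end{lem}

\begin{proof}
There is an arc $(e_1,e_2)$ in $GL(W)^2$ through the identity, with derivative
$(\eta_1,\eta_2)$, such that $(e_1E,e_2F)\in Y$.
Along this arc, the linear maps $\End(B)\to\Hom(E,W/F)$,
$g\mapsto e_2^{-1}ge_1$ have constant rank.
Hence their derivative $g\mapsto g\eta_1-\eta_2g$ sends $\ker\mu$ into
$\im\mu$.
\end{proof}

\begin{defn}
A triple $(E,F,f)$ with $0\ne f\in H(E,F)$ is {\it degenerate} if
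$fZ=Zf=0$ for some non-zero $Z\in K(E,F)$.
An irreducible family of triples is {\it large} if the codimensions
$\epsilon_1$, $\epsilon_2$ of its images in the two factors of $P$ satisfy
$\epsilon_1+\epsilon_2\leq1$.
\end{defn}

\begin{lem}\label{lem:count}
{\rm(1)} A large family of degenerate triples has dimension at most
$\dim P-\delta-3$.

{\rm(2)} If $\delta<0$, then $\mu$ is surjective outside a subset of $P$ of
codimension at least $2$.
\end{lem}

\begin{proof}
We prove both assertions by induction on $b$.

(1) Let $(E,F,f)$ be a general member of the family.
We set
\[
 E_1=E\cap(\ker f\otimes\C^m),\qquad C_1=W/(F+fW),
\]
and denote the dimensions of $\ker f\subset B$, $E_1$ and $C_1$ by $b_1$,
$r_1$ and $s_1$.
We also set
\[
 b_2=b-b_1,\quad r_2=r-r_1,\quad s_2=s-s_1,\quad x=b_1/b,\quad y=b_2/b .
\]
The element $Z$ in the definition factors through a non-zero map $C_1\to E_1$.
Hence $0<b_1<b$ and $r_1,s_1\geq1$, and the natural map
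\begin{equation}\label{eq:small}
 \Hom(\ker f,\coker f)\longrightarrow\Hom(E_1,C_1)
\end{equation}
is not surjective.
Since $fE\subset F\cap fW$, we have $t_2:=mb_2-r_2-s_2\geq0$.
By Lemma \ref{lem:ss}, $E$ and $F$ are semi-stable, and at least one of them
is stable.
Thus
\begin{equation}\label{eq:rs}
 r_1\leq xr,\qquad s_1\leq xs,
\end{equation}
and one of these inequalities is strict.

We claim that $r_1s_1<b_1^2$.
If $\delta\leq0$, this follows from \eqref{eq:rs}.
Assume that $\delta>0$, and set $\nu=r_2(mb_2-r_2)-b_2^2$.
By \eqref{eq:rs} and $t_2\geq0$, we get $r/b\leq r_2/b_2\leq m-s/b$.
Since $z(m-z)$ is a concave function of $z$ and $x\min(r,s)\geq1$, we obtain
\[
 \nu\geq y^2(t\min(r,s)+\delta)>2y^2/x .
\]
Hence $\nu>y/x=b_2/b_1$.
Indeed, this is clear if $y\geq1/2$, and it follows from $\nu\geq1$ if
$y<1/2$.
On the other hand, \eqref{eq:codim} gives
\[
 r_1(mb_2-r_2)\leq b_1b_2+\epsilon_1,\qquad
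 s_1(mb_2-s_2)\leq b_1b_2+\epsilon_2 .
\]
We multiply these inequalities and use $mb_2-s_2\geq r_2$.
Then
\[
 r_1s_1(b_2^2+\nu)\leq b_1b_2(b_1b_2+1)=b_1^2(b_2^2+b_2/b_1),
\]
which proves the claim.

We next count all triples with $f\in H(E,F)$ and the given $b_1,r_1,s_1$.
The endomorphism $f$ depends on $b^2-b_1^2$ parameters.
For a fixed $f$, the subspaces $E$ and $F$ lie in Schubert strata of
codimension $r_1(mb_2-r_2)$ and $s_1(mb_2-s_2)$.
The product of these strata is a fibre bundle over the product of the four
Grassmannians which parametrize $E_1$, $C_1$, $fE$ and $F\cap fW$.
The condition $fE\subset F\cap fW$ involves only the last two factors, and has
codimension $r_2s_2$.
Therefore these triples form a variety of dimension
\[
 \dim P-\delta-(b_1^2-r_1s_1)-(r_1+s_1)t_2 .
\]
By the claim, (1) holds unless $t_2=0$ and $b_1^2-r_1s_1\in\{1,2\}$.
In that case $mb_1-r_1-s_1=t$, so $(b_1,r_1,s_1)$ satisfies \eqref{eq:hyp}.
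We identify $\ker f$ with $\coker f$ and apply (2) for $b_1<b$.
It shows that the non-surjectivity of \eqref{eq:small} is a condition of
codimension at least $2$ on $(E_1,C_1)$.
Thus (1) holds in this case too.

(2) Assume that $\mu$ is not surjective along an irreducible subvariety $Y$ of
codimension $\epsilon\leq1$.
At a general point of $Y$, we have $h:=\dim H\geq1-\delta\geq2$.
We fix a non-zero $Z\in K$.
By Lemma \ref{lem:der}, the linear map $g\mapsto(Zg,gZ)$ on $H$ has rank at
most $\epsilon$.
The non-zero elements of its kernel give degenerate triples.
Hence there is an irreducible family of degenerate triples which dominates $Y$
and has dimension at least
\[
 (\dim P-\epsilon)+(h-\epsilon)\geq\dim P-\delta-1 .
\]
This family is large, which contradicts (1).
\end{proof}

\subsection{}
Let $Fl\subset P$ be the variety of flags $E\subset F$.
It has codimension $rs$, and $H(E,F)$ contains the scalars at every point of
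$Fl$.

\begin{prop}\label{prop:flag}
If $\delta\geq-1$, then $H(E,F)=\C$ for a general point of $Fl$.
If $\delta\geq0$, then this holds outside a subset of $Fl$ of codimension at
least $2$.
\end{prop}

\begin{proof}
Otherwise there is an irreducible subvariety $Y\subset Fl$ of codimension
$\epsilon\leq\min(1,\delta+1)$ at whose general point $h:=\dim H\geq2$.
Then $\dim K=h+\delta>\epsilon$.
Let $g\in H$ be a non-scalar element.
We apply Lemma \ref{lem:der} with $\eta_1=\eta_2$.
Since $Fl$ is homogeneous under $GL(W)$, the linear map $Z\mapsto Zg-gZ$ on
$K$ has rank at most $\epsilon$.
Hence some non-zero $Z\in K$ commutes with $g$.

We write the minimal polynomial of $g$ on $\im Z$ as $(T-z)p(T)$, and set
$f=g-z$ and $Z'=p(g)Z=Zp(g)$.
Then $0\ne Z'\in K$ and $fZ'=Z'f=0$, so $(E,F,f)$ is degenerate.
Thus the elements of $H$ which give degenerate triples form a set of dimension
at least $h-1$.

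If $(E,F,f)$ is degenerate, then so is $(E,eF,ef)$ for every $e\in GL(B)$.
We consider the map $(e,E,F,f)\mapsto(E,eF,ef)$, where $(E,F)$ is a general
point of $Y$.
A point in the fibre over $(E,F_0,f_0)$ is determined by $e\in H(E,F_0)$, so
the fibres have dimension at most $h$.
Hence we get an irreducible family of degenerate triples of dimension at least
\[
 b^2+(\dim P-rs-\epsilon)+(h-1)-h\geq\dim P-\delta-2 ,
\]
and the closures of its images in the two factors of $P$ contain those of $Y$.

The images of $Y$ have codimension at most $1$, and they are not both
divisors.
Indeed, otherwise $Y$ would be a divisor which is a union of fibres of each
projection, while any two points of $Fl$ are joined by a chain of such fibres.
Therefore the family is large, which contradicts Lemma \ref{lem:count}.
\end{proof}

\section{Two criteria for stability}

\subsection{}
We return to $X=N(m;a,b)$, where $a$ and $b$ are coprime.

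\begin{prop}\label{prop:A}
Assume that there is an integer $u$ such that $0<u<\min(a,c)$ and
\begin{equation}\label{eq:u}
 n\leq u\sigma\leq n+u^2 .
\end{equation}
Then $T_X$ is stable.
\end{prop}

\begin{proof}
We set $r=a-u$ and $s=c-u$.
Then $t=2u\geq2$ and $\delta+1=n+u^2-u\sigma\geq0$.
Let $E\subset A\subset F$ be a general flag as in Lemma \ref{lem:gin}.
We have $\Omega_A\cap\Hom(W/F,E)=K(E,F)$.
By Proposition \ref{prop:flag}, this space has dimension $n+u^2-u\sigma$.

Assume that $\Phi$ is destabilizing, and let $\lambda$ be the partition given
by Lemma \ref{lem:gin}.
Since $u<\sigma/2$, we have $n\geq u(\sigma-u)>u\sigma/2$.
If $\kappa<2u$, then \eqref{eq:hook} implies
$q\leq\kappa^2/4<\kappa u/2<\kappa n/\sigma$, which is a contradiction.
Thus $\kappa\geq2u$.

We claim that $\#(\lambda\cap L_u)\leq u(\kappa-u)$.
If $\lambda_1,\lambda_1'\geq u$, the left hand side is at most
$u(\lambda_1+\lambda_1'-u)$.
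If $z=\min(\lambda_1,\lambda'_1)<u$, it is at most
$z(\kappa-z)\leq u(\kappa-u)$.
Hence Lemma \ref{lem:gin} gives
\[
 q\leq u(\kappa-u)+(n+u^2-u\sigma)=n-u(\sigma-\kappa)\leq\frac{\kappa n}{\sigma}.
\]
Since $\Phi$ is destabilizing, equality holds everywhere.
Therefore $u\sigma=n$, and $\Phi_A$ contains $K(E,F)$ for general $E$ and $F$.
In particular $\delta=u^2-1\geq0$.

We fix a general $A$.
Let $R=Gr(r,A)\times Gr(u,W/A)$ be the variety of all $(E,F)$ with
$E\subset A\subset F$, and $R^0$ the open subset where $H(E,F)=\C$.
By Proposition \ref{prop:flag}, $R\setminus R^0$ has codimension at least $2$.
The spaces $K(E,F)$ form a vector bundle on $R^0$, so all of them are
contained in $\Phi_A$.

Let $\tau\in\Hom(A,W/A)$ be an element which annihilates $\Phi_A$.
At each point of $R^0$, its image in $\Hom(E,W/F)$ is $\mu(g)$ for a unique
$g\in\End(B)/\C$.
This defines a morphism $R^0\to\End(B)/\C$.
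It extends to the projective variety $R$, and hence is constant.
Then $\tau-g$ induces the zero map $E\to W/F$ for all $(E,F)\in R$, and so
$\tau$ is induced by $g$.
Thus $\tau$ annihilates $\Omega_A$.
Hence $\Phi_A=\Omega_A$, which contradicts $q<n$.
\end{proof}

\subsection{}
The group $SL(m)$ acts on $X$ through its action on $\C^m$.

\begin{lem}\label{lem:inv}
If $T_X$ is not stable, then there is an $SL(m)$-invariant destabilizing
subsheaf.
\end{lem}

\begin{proof}
If $\Omega_X$ is not semi-stable, we take the first step of its
Harder-Narasimhan filtration.
If it is semi-stable, we take the saturation of its socle, that is, of the sum
of its stable subsheaves of the same slope.
This subsheaf has rank less than $n$, unless $\Omega_X$ is a direct sum of at
least two stable bundles of the same slope.
In that case $T_X$ has a proper direct summand $T'$ with ample determinant.
But $c_1(T')^k=0$ for $k>\operatorname{rk}T'$, for every direct summand $T'$
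of the tangent bundle of a compact K\"ahler manifold [B, section 3].
This is a contradiction.
\end{proof}

\begin{prop}\label{prop:B}
If $m$ and $ab$ are coprime, or if $n^2>m\gamma^2$, then $T_X$ is stable.
\end{prop}

\begin{proof}
Let $\Phi$ be an invariant destabilizing subsheaf, and let $j$ be as in
\eqref{eq:j}.
Since $SL(m)$ has no non-trivial character, $\omega$ is invariant.
An element $\zeta$ of the centre of $SL(m)$ acts trivially on $Gr(a,W)$ and by
$\zeta^{-a}$ on $\mathcal O(1)$.
Hence $m$ divides $jab$, and so $m$ and $ab$ are not coprime.

We set $V=\Hom(\C^a,W)$ and $N=\dim V=mab=n+\gamma$.
The pull-back of $\omega$ by the map $v\mapsto\im v$ extends to a $q$-form on
$V$, whose coefficients are homogeneous polynomials of degree $e=jab-q$.
At a point $v$ where this form is not zero, it defines a $q$-dimensional
subspace $\Phi_v\subset V^\vee$.

For two such points $v$ and $v'$, the line joining them gives a morphism
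$\mathbb P^1\to Gr(q,V^\vee)$ of degree at most $e$.
The pull-back of the universal subbundle has at least $q-e$ trivial summands,
and these span a constant subspace of $V^\vee$.
Hence
\[
 \dim(\Phi_v\cap\Phi_{v'})\geq q-e .
\]

The compact group $U=SU(a)\times SU(b)\times SU(m)$ acts irreducibly on
$V^\vee$, and $\Phi_{hv}=h\Phi_v$ for $h\in U$.
Let $\Pi$ be the orthogonal projection onto $\Phi_v$.
Then $\tr(\Pi\,h\Pi h^{-1})\geq\dim(\Phi_v\cap\Phi_{hv})\geq q-e$.
By Schur's lemma, the mean value of $h\Pi h^{-1}$ over $U$ is the scalar
$q/N$.
Therefore $q^2/N\geq2q-jab$, that is,
\[
 (N-q)^2\geq\rho N^2,\qquad\text{where }\rho=1-j/m\in[1/m,1).
\]
Since $q\geq(1-\rho)n$, we get $\gamma+\rho n\geq\sqrt\rho\,(\gamma+n)$.
Dividing by $1-\sqrt\rho$, we obtain $\gamma\geq\sqrt\rho\,n$.
Hence $n^2\leq m\gamma^2$.
\end{proof}

\section{The tangent bundle of $M_\theta(Q,d)$}

\subsection{}
We first treat the Kronecker quiver.
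In the next three lemmas, $a$ and $b$ are coprime, $n\geq2$ and
\begin{equation}\label{eq:fund}
 2\leq b<a\leq c .
\end{equation}
We note that the second inequality of \eqref{eq:u} is equivalent to
\begin{equation}\label{eq:rect}
 (a-u)(c-u)\geq b^2-1 .
\end{equation}

\begin{lem}\label{lem:n1}
If $\gamma<\sigma$, then $T_X$ is stable.
\end{lem}

\begin{proof}
The function $n^2/(m\gamma^2)=(mab/\gamma-1)^2/m$ of $m$ is strictly
increasing for $m\geq\gamma/b$, and its value at $m=\gamma/b$ is
$b(a-1)^2/\gamma$.
Hence Proposition \ref{prop:B} applies if $b(a-1)^2\geq\gamma$.
This holds for $b\geq3$, because $(a-1)^2\geq b^2$ and $2(a-1)^2\geq a^2-1$.
It also holds for $b=2$ and $a\geq5$.

There remains $(a,b)=(3,2)$, where $\gamma=12$, $m\geq7$ and $n=6(m-2)$.
If $m\geq8$, then $n^2>m\gamma^2$.
If $m=7$, then $m$ and $ab$ are coprime.
\end{proof}

\begin{lem}\label{lem:n2}
If $\gamma\geq\sigma$ and $m\geq4$, then $T_X$ is stable.
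\end{lem}

\begin{proof}
We set $k=\lfloor\gamma/\sigma\rfloor\geq1$ and
$u=a-k=\lceil n/\sigma\rceil$.
Then $0<u<a$ and $n\leq u\sigma$.
By Proposition \ref{prop:A} and \eqref{eq:rect}, it is enough to show that
\[
 D:=k(mb-2a+k)\geq b^2-1 .
\]
Since $mb\geq2a$, this is clear if $k\geq b$.
So we assume that $k<b$.

(i) Assume that $a\leq2k+1$.
Then $z=b-k$ satisfies $1\leq z\leq k$, and hence
\[
 D\geq k(4b-3k-2)=b^2+z(2k-z)-2k\geq b^2-1 .
\]

(ii) Assume that $a\geq2k+2$ and $a\geq b+2$.
By the definition of $k$, we have $(k+1)mb\geq a^2+b^2$.
If $D\leq b^2-2$, then by eliminating $mb$ we get
\[
 k\bigl((a-k-1)^2+1-k\bigr)\leq b^2-2<(a-2)^2 .
\]
This is impossible, because
\begin{align*}
 k\bigl((a-k-1)^2+1-k\bigr)-(a-2)^2&=(k-1)\bigl((a-k-2)^2-2k\bigr)\\
 &\geq k(k-1)(k-2)\geq0 .
\end{align*}

(iii) Assume that $a\geq2k+2$ and $a=b+1$.
Then $\gamma=2ab$, so $m(k+1)\geq2a+1=2b+3$.
In particular $m\geq5$.
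If $k=1$, then $m\geq b+2$ and $D=mb-2b-1\geq b^2-1$.
If $k\geq2$, then $(m-4)(k-1)\geq1$ gives $2(m-2)k\geq m(k+1)-3\geq2b$.
Hence $D=(m-2)kb+k(k-2)\geq b^2$.
\end{proof}

\begin{lem}\label{lem:n3}
If $m=3$, then $T_X$ is stable.
\end{lem}

\begin{proof}
By \eqref{eq:fund}, $b<a\leq3b/2$.
Since $\gamma\geq2ab$, we have $n\leq ab$.
By Proposition \ref{prop:B}, we may assume that $3$ divides $a$ or $b$.

If $3$ divides $a$, we take $u=a/3$.
Then $u\sigma=ab\geq n$ and
\[
 (a-u)(c-u)-b^2=\tfrac19(4a-3b)(3b-2a)\geq0 .
\]
Hence Proposition \ref{prop:A} applies.
If $3$ divides $b$ and $a\leq4b/3$, the same computation applies to
$N(3;b,a)\cong X$ with $u=b/3$.

Finally, assume that $3$ divides $b$ and $a>4b/3$.
We take $u=\lceil n/\sigma\rceil\leq\lceil a/3\rceil<a$.
Since $ac>20b^2/9$, we get $u>11b/27$.
If $b\geq21$, then $u^2>3b=\sigma$, and \eqref{eq:u} holds.
The remaining coprime pairs are the following, and they also satisfy
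\eqref{eq:u}.
\[
\begin{array}{c|cccc}
 (a,b)&(13,9)&(17,12)&(22,15)&(25,18)\\ \hline
 n&102&180&282&402\\
 u&4&5&7&8\\
 u\sigma-n&6&0&33&30
\end{array}
\]
\end{proof}

\begin{thm}\label{thm:kron}
Let $a$ and $b$ be coprime.
If $N(m;a,b)$ has positive dimension, then its tangent bundle is stable.
\end{thm}

\begin{proof}
There is nothing to prove if $n=1$, so we assume that $n\geq2$.
The operations \eqref{eq:refl} preserve $n$ and the coprimality.
We use them to make $a+b$ minimal and $b\leq a$.
Then $a\leq c$.
If $b=1$, then $X$ is a Grassmannian, and $T_X$ is stable by [R].
Otherwise \eqref{eq:fund} holds, and the theorem follows from Lemmas
\ref{lem:n1}, \ref{lem:n2} and \ref{lem:n3}.
\end{proof}

\subsection{}
We next treat an arbitrary quiver $Q$ without oriented cycles.
We denote its Euler form by $\langle\ ,\ \rangle$, and use the following
results.
\begin{enumerate}
\item For representations $E$, $M$ of dimension $\alpha$, $\beta$ with
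$\langle\alpha,\beta\rangle=0$, there is a determinant $c^E(M)$ which is
non-zero if and only if $\Hom(E,M)=\Ext^1(E,M)=0$.
The function $c^E$ is a semi-invariant of weight
$\langle\alpha,\cdot\rangle$, and such functions span the ring of
semi-invariants.
If $E'\subset E$ and $\langle\dim E',\beta\rangle=0$, then
$c^E=c^{E'}c^{E/E'}$ up to a scalar ([S1], [D-W1]).
\item The semi-invariants of weight $\langle\alpha,\cdot\rangle$ in dimension
$\beta$ and those of weight $-\langle\cdot,\beta\rangle$ in dimension $\alpha$
form vector spaces of the same dimension $\alpha\circ\beta$ [D-W1].
If $\alpha\circ\beta=1$, then $\alpha\circ(k\beta)=1$ for all $k>0$ [D-W2].
\item If $\End(E)=\C$ and $\Ext^1(E,E)=0$, then
$E^\perp=\{M\mid\Hom(E,M)=\Ext^1(E,M)=0\}$ is an exact abelian subcategory.
It is equivalent to the category of representations of a quiver $Q'$ without
oriented cycles which has one vertex less than $Q$ [S1].
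\end{enumerate}

\begin{lem}\label{lem:red}
If $X=M_\theta(Q,d)$ has Picard number one, then $X\cong N(m;a,b)$ for some
$m$ and some coprime $a$, $b$.
\end{lem}

\begin{proof}
We use induction on the number $l$ of vertices.
We may assume that no entry of $d$ is zero.
If the unstable locus in the space of representations contains no divisor,
then $\Pic(X)$ is the character group of $\prod_iGL(d_i)/\C^\times$, which has
rank $l-1$.
Hence $l=2$, and we are done.

Otherwise, let $p$ be the equation of an irreducible unstable divisor.
It is a semi-invariant.
For any semi-invariant $p'$ of the same weight, $p'/p$ is a regular function
on $X$, and hence is constant.
By (1), $p=c^E$ up to a scalar for a representation $E$ of some dimension
$\alpha$, and $\alpha\circ d=1$.
The representation $E$ is semi-stable for the weight
$-\langle\cdot,d\rangle$.
It is stable, since a proper subrepresentation of weight zero would give a
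non-trivial factorization of $p$.
By (2), the moduli space containing $E$ is a point.
Hence $\End(E)=\C$ and $\Ext^1(E,E)=0$.

All the representations parametrized by $X$ belong to $E^\perp$.
Let $\iota$ be the embedding of the category of representations of $Q'$ given
by (3).
It is exact, so it is the tensor product with a bimodule, and it acts on
families.
Since it preserves the Euler form, it is injective on dimension vectors.
Thus $d=\iota(d')$ for a unique $d'$, which is indivisible.

We set $\theta'=\theta\circ\iota$.
If $\iota(M)$ is $\theta$-stable, then $M$ is $\theta'$-stable.
Such $M$ form an open subset $X'$ of the moduli space of
$\theta'$-semi-stable representations of dimension $d'$.
The morphism $X'\to X$ is bijective, and hence is an isomorphism by Zariski's
main theorem.
Thus $X'$ is complete.
Since the moduli space is irreducible, it coincides with $X'$.
Therefore $X\cong M_{\theta'}(Q',d')$, and we can apply the induction
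hypothesis.
\end{proof}

Theorem \ref{thm:kron} and Lemma \ref{lem:red} give our main result.

\begin{thm}\label{thm:main}
Let $Q$ be a quiver without oriented cycles, $d$ an indivisible dimension
vector and $\theta$ a weight such that every $\theta$-semi-stable
representation of dimension $d$ is stable.
If $M_\theta(Q,d)$ has Picard number one, then its tangent bundle is stable.
\end{thm}

\begin{cor}
Let $M$ be a moduli space of semi-stable sheaves of positive rank on
$\mathbb P^2$, all of whose members are stable.
If $M$ has Picard number one, then $T_M$ is stable.
\end{cor}

\begin{proof}
By [D2], $M$ has Picard number one only if it has height zero.
In that case there is an isomorphism $M\cong N(m;a,b)$ which identifies the
stable loci [D1].
Since every point is stable, $a$ and $b$ are coprime.
\end{proof}

\end{document}
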